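\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\mR}{\mathsf{R}}
\newcommand{\mS}{\mathsf{S}}
\newcommand{\sU}{\mathscr{U}}
\renewcommand{\Pr}[1]{\mathbb{P}(#1)}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{\textbf{A short proof of the limit theorem for\\ unlabelled Gibbs partitions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\let\thefootnote\relax\footnotetext{\emph{MSC2020 subject classifications}. Primary 60C05, 05A18; secondary 05A16.}}

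\begin{abstract}
Stufler proved that an unlabelled Gibbs partition with subexponential component weights has a giant component, and that the rest converges in total variation to a Boltzmann-distributed limit. We give a short elementary proof under the same hypotheses. An exact formula for the law of the remainder reduces the theorem to an upper bound for the partition function, and this bound follows from a coefficientwise mean value inequality. Neither Boltzmann samplers nor results on subexponential distributions are needed.
\end{abstract}

\section{Introduction}

In many models of random decomposable structures, one component takes up all but a bounded number of the atoms. Mutafchiev~\cite{Mut} showed this for forests of unlabelled trees. Bell, Bender, Cameron and Richmond~\cite{BBCR} studied the number of components of random sets and multisets in this regime, and Barbour and Granovsky~\cite{BG} treated structures satisfying a conditioning relation. For random graphs from addable minor-closed classes, the limit of the small fragments was found by McDiarmid~\cite{McD}.

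Gibbs partitions~\cite{Pit} are a common framework for many such models. Each component carries a weighted structure, and so does the set of components. Stufler proved a general limit theorem for the small fragments, first for labelled structures~\cite{StuL} and then for unlabelled ones~\cite{Stu}. The second result is the subject of this note. Later work includes a phase diagram for the labelled model~\cite{StuP}, and the study of multisets with many components by Panagiotou and Ramzews~\cite{PR}.

The only proof of the general unlabelled theorem that we know of is the original one. It uses the P\'olya--Boltzmann samplers of Bodirsky, Fusy, Kang and Vigerske~\cite{BFKV} to write the size of a random structure as a randomly stopped sum plus a dependent error term. This sum is analysed with Kesten's bound and the convolution theorems for subexponential sequences~\cite{CNW,FKZ}. A second argument then compares two conditioned samplers.

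Our proof uses none of these tools and has two steps. First, a unique largest component is respected by every isomorphism. Hence the probability of seeing a given remainder can be written down exactly, whatever its symmetries are, and only an upper bound for the partition function is left to prove. Second, we split the generating series of the components into a polynomial and a tail whose square is coefficientwise much smaller than the tail itself. The binomial theorem then gives the bound. From the literature we use only two textbook identities for cycle index sums, and we recall why they hold.

Several of the ideas have earlier sources. Obtaining the law of the fragments by counting the ways to add a giant component is familiar from labelled graphs~\cite{McD}, and the passage to total variation is Scheff\'e's argument~\cite{Sch}. The tail estimate in Lemma~\ref{le:elementary} and its iteration are power series versions of bounds that Denisov, Dieker and Shneer~\cite[Lemmas 2.3 and 2.4]{DDS} used for random walks. The other half of that lemma is a classical result of Schur, see~\cite[Part I, Problem 178]{PS} and~\cite{Ben}. The series $\Phi$ in our proof appears in~\cite{Stu}, up to normalisation, as a probability generating function. Our contribution is the inequality~\eqref{eq:meanvalue}, together with the observation that it suffices for the whole theorem.

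\subsection*{Plan of the paper}
Section~\ref{sec:prel} contains the definitions. In Section~\ref{sec:main} we state the theorem, the enumerative bound behind it, and its consequences. The proofs are in Section~\ref{sec:proofs}.

\section{Preliminaries}
\label{sec:prel}

\subsection{Notation}
We write $[k]=\{1,\ldots,k\}$, and $[z^n]f(z)$ for the coefficient of $z^n$ in $f(z)$. All power series in this note have non-negative coefficients. They may therefore be rearranged freely and evaluated at non-negative arguments, with values in $[0,\infty]$ and $0\cdot\infty=0$. We write $f\preceq g$ if $[z^n]f(z)\le[z^n]g(z)$ for all $n$. This order is preserved by products and by finite or infinite sums.

For random variables $X$ and $Y$ with values in a countable set, the total variation distance is
\begin{equation}
\label{eq:tv}
\dtv(X,Y)=\sup_E|\Pr{X\in E}-\Pr{Y\in E}|=\sum_s\bigl(\Pr{Y=s}-\Pr{X=s}\bigr)^+ .
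\end{equation}

\subsection{Weighted combinatorial species and cycle index sums}
We follow~\cite{Joy,BLL}. A \emph{weighted species} $\cF^\omega$ assigns to each finite set $U$ a finite set $\cF[U]$ of structures $F$, each having \emph{size} $|F|=|U|$ and a \emph{weight} $\omega(F)\ge0$. Bijections $U\to V$ induce weight-preserving bijections $\cF[U]\to\cF[V]$ in a functorial way. The isomorphism classes of structures are the \emph{unlabelled objects}. We write $\sU(\cF)$ for the set of all of them, and $\sU_n(\cF)$ for those of size $n$.

The \emph{ordinary generating series} and the \emph{cycle index sum} are
\[
\tilde{\cF}^\omega(z)=\sum_{F\in\sU(\cF)}\omega(F)z^{|F|},
\qquad
Z_{\cF^\omega}(z_1,z_2,\ldots)=\sum_{k\ge0}\frac1{k!}\sum_{(F,\sigma)}\omega(F)\,z_1^{\sigma_1}\cdots z_k^{\sigma_k}.
\]
The inner sum runs over all pairs of a structure $F\in\cF[[k]]$ and an automorphism $\sigma$ of $F$, and $\sigma_i$ is the number of $i$-cycles of $\sigma$.

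\subsection{Constructions on species}

\subsubsection{Composite structures}
Let $\cG^\nu$ be a weighted species with $\cG[\emptyset]=\emptyset$. An $\cF\circ\cG$-structure on $U$ consists of a partition $\pi$ of $U$, an $\cF$-structure $F$ on $\pi$, and a $\cG$-structure $G_Q$ on each class $Q\in\pi$. The $G_Q$ are its \emph{components}, and its weight is $\mu=\omega(F)\prod_Q\nu(G_Q)$. With $\nu^i$ denoting the $i$th power of the weighting $\nu$, P\'olya's formula~\cite[Section 2.3]{BLL} reads
\begin{equation}
\label{eq:polya}
\widetilde{\cF^\omega\circ\cG^\nu}(z)=Z_{\cF^\omega}\bigl(\tilde{\cG}^\nu(z),\tilde{\cG}^{\nu^2}(z^2),\tilde{\cG}^{\nu^3}(z^3),\ldots\bigr).
\end{equation}
This is Burnside's lemma. Indeed, the unlabelled objects with $k$ components are the orbits of the symmetric group on $\cF[[k]]\times\sU(\cG)^k$, and $\sigma$ fixes $(F,G_1,\ldots,G_k)$ exactly when it is an automorphism of $F$ and $j\mapsto G_j$ is constant on its cycles.

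\subsubsection{Derived structures}
The \emph{derived species} is given by $\cF'[U]=\cF[U\cup\{*\}]$, with the same weights. The extra atom $*$ is fixed by isomorphisms and does not count towards the size. Distinguishing one fixed point of an automorphism and calling it $*$ gives
\begin{equation}
\label{eq:derived}
Z_{(\cF')^\omega}=\frac{\partial}{\partial z_1}Z_{\cF^\omega}.
\end{equation}
An object $R\in\sU(\cF'\circ\cG)$ is thus a composite object with one vacant place $*$. We denote its weight by $\mu(R)$ as well. Putting $G\in\sU(\cG)$ in the vacant place produces an object $R[G]\in\sU(\cF\circ\cG)$ of size $|R|+|G|$ and weight $\mu(R)\nu(G)$.

\subsection{Subexponential sequences}

\begin{definition}
Let $d\ge1$ be an integer, and let $g(z)=\sum_n g_nz^n$ be a power series in $z^d$ with radius of convergence $0<\rho<\infty$. We say that $g\in\mathscr{S}_d$ if $g(\rho)<\infty$ and, as $n\to\infty$ through the multiples of $d$, the coefficients $g_n$ are eventually positive and satisfy
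\begin{equation}
\label{eq:subexp}
\frac{g_n}{g_{n+d}}\to\rho^d,\qquad \frac1{g_n}\sum_{m=0}^n g_mg_{n-m}\to2g(\rho).
\end{equation}
\end{definition}

From now on, \emph{the letters $m$ and $n$ denote non-negative multiples of $d$}, also in sums and limits. The first condition in~\eqref{eq:subexp} then says that $g_{n-m}/g_n\to\rho^m$ for each fixed $m$.

\section{Unlabelled Gibbs partitions}
\label{sec:main}

Let $\cF^\omega$ and $\cG^\nu$ be weighted species such that $\cG[\emptyset]=\emptyset$ and some $\cF$-structure of size at least $1$ has positive weight. Let $\rho$ be the radius of convergence of $\tilde{\cG}^\nu(z)$. As in~\cite{Stu}, we assume that for some $\epsilon>0$
\begin{equation}
\label{eq:hyp}
Z_{\cF^\omega}\bigl(\tilde{\cG}^\nu(\rho)+\epsilon,\ \tilde{\cG}^{\nu^2}((\rho+\epsilon)^2),\ \tilde{\cG}^{\nu^3}((\rho+\epsilon)^3),\ldots\bigr)<\infty.
\end{equation}
We abbreviate
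\[
g(z)=\sum_n g_nz^n=\tilde{\cG}^\nu(z),\qquad
a(z)=\sum_n a_nz^n=\widetilde{\cF^\omega\circ\cG^\nu}(z),\qquad
b=\widetilde{(\cF')^\omega\circ\cG^\nu}(\rho).
\]

For $n>0$ with $a_n>0$, the \emph{unlabelled Gibbs partition} $\mS_n$ takes the value $S\in\sU_n(\cF\circ\cG)$ with probability $\mu(S)/a_n$. Choose one of its largest components uniformly at random, remove it, and mark its place by $*$. The result is the \emph{remainder} $\mR_n\in\sU(\cF'\circ\cG)$. Its limit is the random object $\mR$ with the Boltzmann distribution
\[
\Pr{\mR=R}=\frac{\mu(R)\rho^{|R|}}{b},\qquad R\in\sU(\cF'\circ\cG).
\]

\begin{theorem}[{Stufler~\cite[Theorem 3.1]{Stu}}]
\label{te:main}
Suppose that $g\in\mathscr{S}_d$. Then $\mR$ is well defined, so is $\mR_n$ for large $n$, and
\[
\dtv(\mR_n,\mR)\to0,\qquad n\to\infty,\qquad n\equiv0 \bmod d.
\]
\end{theorem}

The only estimate that the theorem requires is the following one-sided bound.

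\begin{lemma}
\label{le:upper}
If $g\in\mathscr{S}_d$, then $\limsup_{n\to\infty}a_n/g_n\le b<\infty$.
\end{lemma}

The other results of~\cite[Section 3]{Stu} follow from the theorem. To state them, let $c(\cdot)$ count components. Given $\mR$, draw $\mG$ from $\sU_{n-|\mR|}(\cG)$ with probability proportional to its weight, and put $\hat{\mS}_n=\mR[\mG]$. If there is no object of that size with positive weight, give $\hat{\mS}_n$ an arbitrary value.

\begin{corollary}
\label{co:rest}
If $g\in\mathscr{S}_d$, then
\[
a_n\sim b\,g_n,\qquad \dtv\bigl(c(\mS_n),1+c(\mR)\bigr)\to0,\qquad \dtv(\mS_n,\hat{\mS}_n)\to0.
\]
\end{corollary}

\section{Proofs}
\label{sec:proofs}

We begin with two direct consequences of the definition of $\mathscr{S}_d$.

\begin{lemma}
\label{le:elementary}
Let $g\in\mathscr{S}_d$ have radius of convergence $\rho$.
\begin{enumerate}
\item For every $\theta>0$ there is an $M$ such that the tail $h(z)=\sum_{n>M}g_nz^n$ satisfies $h^2\preceq\theta h$.
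\item If $q(z)=\sum_n q_nz^n$ is a series in $z^d$ with $q(r)<\infty$ for some $r>\rho$, then
\[
\frac{q_n}{g_n}\to0\qquad\text{and}\qquad\frac{[z^n]\,q(z)g(z)}{g_n}\to q(\rho).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. For fixed $L$ and $n>2L$, it follows from~\eqref{eq:subexp} that
\[
\frac1{g_n}\sum_{L<m<n-L}g_mg_{n-m}
=\frac1{g_n}\sum_{m\le n}g_mg_{n-m}-2\sum_{m\le L}g_m\frac{g_{n-m}}{g_n}
\ \longrightarrow\ 2\sum_{m>L}g_m\rho^m.
\]
Choose $L$ so that the limit is less than $\theta$. Then choose $M\ge 2L$ so that the left-hand side is at most $\theta$ for all $n>M$. The coefficient $[z^n]h^2=\sum_{M<m<n-M}g_mg_{n-m}$ is zero for $n\le M$, and at most $\theta g_n$ for $n>M$.

2. The ratio of consecutive terms of the sequence $g_nr^n$ tends to $(r/\rho)^d>1$, so the sequence is eventually increasing and tends to infinity. Hence, for large $n$, we have $1/g_n\le r^n$ and $g_{n-m}/g_n\le r^m$ for all $m\le n$. The first bound gives $q_n/g_n\le q_nr^n\to0$. By the second, dominated convergence applies and gives $\sum_{m\le n}q_m\,g_{n-m}/g_n\to\sum_m q_m\rho^m$.
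\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:upper}]
Put
\[
\Phi(x,z)=Z_{\cF^\omega}\bigl(x,\tilde{\cG}^{\nu^2}(z^2),\tilde{\cG}^{\nu^3}(z^3),\ldots\bigr)=\sum_{k\ge0}\phi_k(z)x^k,
\]
and let $\Phi_x$ be its derivative in $x$. The $\phi_k$ are series in $z^d$, because every $\cG$-object of positive weight has size divisible by $d$. By~\eqref{eq:polya} and~\eqref{eq:derived},
\[
a(z)=\Phi(g(z),z)\qquad\text{and}\qquad b=\Phi_x(g(\rho),\rho).
\]
Assumption~\eqref{eq:hyp} says that $\Phi(g(\rho)+\epsilon,\rho+\epsilon)<\infty$. So the power series $\Phi$ and $\Phi_x$ are finite, and continuous in $x$, for $0\le x<g(\rho)+\epsilon$ and $0\le z\le\rho+\epsilon$. In particular $b<\infty$.

Fix $0<\theta<\epsilon$. By the first part of Lemma~\ref{le:elementary} we may write $g=p+h$, where $p$ is a polynomial and $h^2\preceq\theta h$. By induction, $h^j\preceq\theta^{j-1}h\preceq\theta^{j-1}g$ for all $j\ge1$. Since $\binom kj\le k\binom{k-1}{j-1}$, we obtain for every $k\ge0$
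\[
g^k=p^k+\sum_{j=1}^k\binom kj p^{k-j}h^j\ \preceq\ p^k+g\cdot k(p+\theta)^{k-1}.
\]
Multiplying by $\phi_k(z)$ and summing over $k$ gives the mean value inequality
\begin{equation}
\label{eq:meanvalue}
a(z)\ \preceq\ \Phi(p(z),z)+g(z)\,\Phi_x(p(z)+\theta,z).
\end{equation}
As $p$ is a polynomial with $p(\rho)\le g(\rho)$, there is an $r$ with $\rho<r\le\rho+\epsilon$ and $p(r)+\theta<g(\rho)+\epsilon$. Both $\Phi(p(z),z)$ and $\Phi_x(p(z)+\theta,z)$ are therefore finite at $z=r$. Applying the second part of Lemma~\ref{le:elementary} to these two series yields
\[
\limsup_{n\to\infty}\frac{a_n}{g_n}\le\Phi_x(p(\rho)+\theta,\rho)\le\Phi_x(g(\rho)+\theta,\rho).
\]
The right-hand side tends to $b$ as $\theta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main}]
Take an $\cF$-structure of positive weight and positive size, call one of its atoms $*$, and place $\cG$-objects of positive weight on the others. This shows that $b>0$. Since also $b<\infty$, the object $\mR$ is well defined.

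Fix any $R\in\sU(\cF'\circ\cG)$ with $\mu(R)>0$. Its size $m$ is a multiple of $d$. Let $n>2m$ and $G\in\sU_{n-m}(\cG)$. Then $G$ is the unique largest component of $R[G]$, since the others have total size $m<n-m$. Isomorphisms preserve the sizes of components, so both $R$ and $G$ can be read off from the unlabelled object $R[G]$. Conversely, every object of size $n$ that can leave the remainder $R$ has this form. Thus $G\mapsto R[G]$ is a bijection from $\sU_{n-m}(\cG)$ onto the set of such objects, and their total weight is $\mu(R)g_{n-m}$. For large $n$ it follows that $a_n>0$ and
\begin{equation}
\label{eq:exact}
\Pr{\mR_n=R}=\frac{\mu(R)\,g_{n-m}}{a_n}.
\end{equation}
By $g_{n-m}/g_n\to\rho^m$ and Lemma~\ref{le:upper},
\[
\liminf_{n\to\infty}\Pr{\mR_n=R}\ge\frac{\mu(R)\rho^m}{b}=\Pr{\mR=R}.
\]
Hence every term of
\[
\dtv(\mR_n,\mR)=\sum_R\bigl(\Pr{\mR=R}-\Pr{\mR_n=R}\bigr)^+
\]
tends to zero. The term indexed by $R$ is at most $\Pr{\mR=R}$, so the sum tends to zero by dominated convergence.
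\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:rest}]
For one fixed $R$ of positive weight, Theorem~\ref{te:main} and~\eqref{eq:exact} give $g_{n-m}/a_n\to\rho^m/b$, which is the first claim. The second follows from $c(\mS_n)=1+c(\mR_n)$.

For the third, let $|R|<n/2$. By the bijection above, conditionally on $\mR_n=R$ we have $\mS_n=R[\mG]$, with $\mG$ drawn from $\sU_{n-|R|}(\cG)$ proportionally to its weight. Couple $\mR_n$ and $\mR$ optimally, and use the same $\mG$ whenever they agree and have size less than $n/2$. This shows
\[
\dtv(\mS_n,\hat{\mS}_n)\le\dtv(\mR_n,\mR)+\Pr{|\mR|\ge n/2}\to0.\qedhere
\]
\end{proof}

\end{document}
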